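\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lM}{\underline{\mathrm{M}}}
\newcommand{\uM}{\overline{\mathrm{M}}}
\DeclareMathOperator{\supp}{supp}

\title[Regular almost automorphy via independence]
{Regular almost automorphy of higher order via independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

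\begin{document}

\begin{abstract}
For a countable abelian group acting minimally on a compact metric space, we show that if no pair of distinct points is independent along arbitrarily long finite IP-sets, then the system is uniquely ergodic and is a regular almost one-to-one extension of its maximal factor of order $\infty$. This answers a question of Dong, Donoso, Maass, Shao and Ye. We prove the corresponding result for every order $d$ and for tuples of every length. We also show that the independence density and the entropy of an arbitrary minimal system along typical $d$-dimensional boxes are given by integrals over its maximal factor of order $d$. This characterizes the regular extensions of systems of order $d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $G$ is a countably infinite abelian group, written multiplicatively, and a \emph{system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $X$. A finite set $F\subset G$ is an \emph{independence set} for a tuple $(U_1,\dots,U_r)$ of subsets of $X$ if $\bigcap_{g\in F}g^{-1}U_{\sigma(g)}\neq\emptyset$ for every map $\sigma\colon F\to[r]:=\{1,\dots,r\}$.

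A minimal system with little independence is close to being equicontinuous. Minimal null systems \cite{HLSY03}, and more generally minimal tame systems \cite{H06,KL07,G07}, are uniquely ergodic almost one-to-one extensions of their maximal equicontinuous factors. Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO21} proved that the extension is even \emph{regular}, which means that almost every fibre is a singleton. In model theory the same phenomenon appears as generic compact domination \cite{ChS18}. Huang, Lian, Shao and Ye \cite{HLSY21} related the length of independent tuples to the number of ergodic measures.

Equicontinuity is the first level of a hierarchy. For a minimal system the regionally proximal relation $\RP^{[d]}$ of Host, Kra and Maass \cite{HKM10} is an equivalence relation \cite{SY12}, and so is $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$. For $1\le d\le\infty$ let
\[
\pi_d\colon X\to X_d:=X/\RP^{[d]}
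\]
be the quotient map, and let $m_d$ be the unique invariant measure of $X_d$. When $G=\bbz$, the system $X_d$ is an inverse limit of nilsystems. The factor $X_\infty$ is governed by finite IP-sets. A point is alone in its $\pi_\infty$-fibre exactly when it is FIP$^*$-recurrent \cite{HSY16,BL18}, and, by a theorem of Li and Yang \cite[Theorem~5.7]{LY23}, exactly when it is pairwise FIP$^*$-equicontinuous. The set of such points is empty or residual. However, it can be residual and still be null for every invariant measure, and the system can then have positive entropy and many ergodic measures, as Toeplitz subshifts show.

Dong, Donoso, Maass, Shao and Ye \cite{DDMSY13} introduced the analogue of nullness at this level. A pair $(x_1,x_2)$ is an \emph{$\mathrm{Ind}_{fip}$-pair} if every pair of neighbourhoods of $x_1$ and $x_2$ has arbitrarily long finite IP-sets among its independence sets. They proved that a minimal $\bbz$-system without nontrivial $\mathrm{Ind}_{fip}$-pairs is an almost one-to-one extension of $X_\infty$, and that each of its ergodic measures is isomorphic to some $\infty$-step nilsystem. They left open whether such a system is uniquely ergodic. Qiu \cite{Q23} obtained the almost one-to-one conclusion at each finite order.

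We answer this question, and treat all orders and tuples at the same time. A \emph{$d$-box of side $N$} is a family $a=(a_{i,j})\in G^{d\times N}$. Its \emph{vertices} are the products
\[
a_t=a_{1,t_1}a_{2,t_2}\cdots a_{d,t_d},\qquad t\in[N]^d.
\]
For a tuple $\bU=(U_1,\dots,U_r)$ of subsets of $X$, let $I_\bU(a)$ be the largest size of a set $T_0\subset[N]^d$ such that $\bigcap_{t\in T_0}a_t^{-1}U_{\sigma(t)}\ne\emptyset$ for all $\sigma\colon T_0\to[r]$. We call $\bU$ \emph{$d$-independent} if for every $N$ some $d$-box $a$ of side $N$ has $I_\bU(a)=N^d$. A tuple of points is \emph{$d$-independent} if every tuple of neighbourhoods of these points is, and \emph{$\infty$-independent} if it is $d$-independent for every $d\in\bbn$. Every nontrivial $\infty$-independent pair is an $\mathrm{Ind}_{fip}$-pair (Remark~\ref{rem:fip}). Our first main result is the following.

\begin{thm}\label{thm:main1}
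Let $(X,G)$ be a minimal system.
\begin{enumerate}
\item If $(X,G)$ has no nontrivial $\mathrm{Ind}_{fip}$-pair, then it is uniquely ergodic and $\pi_\infty$ is regular.
\item More generally, let $1\le d\le\infty$ and $r\in\bbn$. If no $r+1$ distinct points form a $d$-independent tuple, then $m_d$-almost every fibre of $\pi_d$ has at most $r$ points, and $(X,G)$ has at most $r$ ergodic measures.
\end{enumerate}
\end{thm}

Minimality can be dropped in the following sense: in any system without nontrivial $\mathrm{Ind}_{fip}$-pairs, the support of each ergodic measure is minimal (Theorem~\ref{thm:nonminimal}).

\medskip

Already for $d=1$ a regular extension may have independent pairs, see \cite{FGJO21}. To get a converse we look at typical boxes instead of exceptional ones. Fix a F{\o}lner sequence $(\Phi_L)$ in $G$. For a bounded function $\varphi$ on a finite power $G^n$, let $\lM\,\varphi$ and $\uM\,\varphi$ be the lower and upper limits of its averages over $\Phi_L^n$. We write $\lM_N$ and $\uM_N$ when the variable is a $d$-box of side $N$. For a finite partition $\cP$ of $X$, let $p_\cP(a)$ be the number of nonempty atoms of $\bigvee_t a_t^{-1}\cP$. Our second main result computes the average growth of $I_\bU$ and $p_\cP$ in every minimal system.

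\begin{thm}\label{thm:main2}
Let $(X,G)$ be a minimal system and $d\in\bbn$.
\begin{enumerate}
\item For every tuple $\bU=(U_1,\dots,U_r)$ of open sets with $r\geq2$,
\[
m_d\Bigl(\bigcap_i\pi_d(U_i)\Bigr)\le\liminf_{N\to\infty}\frac{\lM_N I_\bU}{N^d}
\le\limsup_{N\to\infty}\frac{\uM_N I_\bU}{N^d}\le m_d\Bigl(\bigcap_i\pi_d(\overline{U_i})\Bigr).
\]
\item For every clopen partition $\cP$ of $X$,
\[
\lim_{N\to\infty}\frac{\lM_N\log p_\cP}{N^d}=\lim_{N\to\infty}\frac{\uM_N\log p_\cP}{N^d}
=\int_{X_d}\log n_\cP\,dm_d,
\]
where $n_\cP(y)$ is the number of atoms of $\cP$ which meet $\pi_d^{-1}(y)$.
\item The map $\pi_d$ is regular if and only if $\uM_N I_{(U_1,U_2)}=o(N^d)$ for all open sets $U_1,U_2$ with disjoint closures.
\end{enumerate}
\end{thm}

Both theorems rest on Theorem~\ref{thm:lifting}, which lifts configurations from the sets $\pi_d(U)$ to the sets $U$. It is related to the work on topological characteristic factors and return-time sets in \cite{GHSWY25,K26}. The difficulty here is that, when $\pi_d$ is almost one-to-one, the images of sets with disjoint closures meet only along their boundaries. So the boundary of $\pi_d(U)$ has to be used, although a given invariant measure may give no mass to the part of $U$ above it. As in \cite{DDMSY13}, we pass to a Host--Kra factor. We then move the vertices of a box off the boundary one at a time, using the continuity of dual functions, a tool which goes back to \cite{HK09,HKM10}.

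Section 2 collects the results that we quote. In Section 3 we study measures on spaces of boxes and prove the lifting theorem. Section 4 contains the proof of Theorem~\ref{thm:main1} and some of its consequences. Theorem~\ref{thm:main2} is proved in Section 5.

\section{Preliminaries}

The statements of this section hold for every countable abelian acting group. We shall apply them to finite powers of $G$ as well as to $G$.

\subsection{Distal systems and invariant measures}
We use three classical facts, see \cite{A88}. Every orbit closure in a distal system is minimal. The product of a minimal system and a distal system is a union of minimal sets. A distal extension between minimal systems is an open map.

The support of an ergodic measure contains a dense orbit, so in a distal system it is minimal. Since $G$ is amenable, every system has an ergodic measure, and a uniquely ergodic system whose measure has full support is minimal.

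\begin{lem}\label{lem:weak}
Let $\nu_n\to\nu$ be weakly convergent finite measures on a finite product $\prod_jY_j$ of compact metric spaces. Suppose that for each $j$ the $j$-th marginals of all $\nu_n$ are bounded by one finite measure $\kappa_j$. Then
$\int\bigotimes_j\varphi_j\,d\nu_n\to\int\bigotimes_j\varphi_j\,d\nu$
for all bounded Borel functions $\varphi_j$ on $Y_j$.
\end{lem}
\begin{proof}
The marginals of $\nu$ obey the same bounds. Approximate $\varphi_j$ in $L^1(\kappa_j)$ by continuous functions bounded by $\sup|\varphi_j|$. The resulting errors are uniform in $n$.
\end{proof}

\subsection{\texorpdfstring{Systems of order $d$}{Systems of order d}}
For $p\in G^n$ and $\alpha\subset[n]$ put $p_\alpha=\prod_{i\in\alpha}p_i$. A pair $(x,y)$ belongs to $\RP^{[d]}$ if there are points $x',y'$ arbitrarily close to $x,y$, and $p\in G^d$, for which $p_\alpha x'$ and $p_\alpha y'$ are arbitrarily close for all nonempty $\alpha\subset[d]$. A system has \emph{order $d$} if $\RP^{[d]}$ is the diagonal, and it is then distal. A minimal system of order $0$ is a point. It is clear from the definition that order $d$ passes to subsystems and countable products, and is kept when the action is pulled back by a group homomorphism.

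The space of \emph{cubes} $\Q^{[n]}(X)$ is the closure of $\{(p_\alpha x)_{\alpha\subset[n]}\colon x\in X,\ p\in G^n\}$. The \emph{face action} of $G^n$ on it is given by $(pc)_\alpha=p_\alpha c_\alpha$.

\begin{thm}[\cite{HKM10,SY12,GGY18}]\label{thm:RP}
Let $(X,G)$ be minimal and $d,n\in\bbn$.
\begin{enumerate}
\item $\RP^{[d]}$ is a closed invariant equivalence relation, and $X_d$ is the maximal factor of $X$ of order $d$. If $X$ has order $d$, so do its factors.
\item If $X$ is distal, then for each $x\in X$ the set $\{c\in\Q^{[n]}(X)\colon c_\emptyset=x\}$ is minimal under the face action.
\end{enumerate}
\end{thm}

For finitely generated groups the next result follows from the representation as an inverse limit of nilsystems \cite{HKM10,GMV3}. For arbitrary countable abelian groups see \cite{AJS26}.

\begin{thm}\label{thm:UE}
A minimal system of order $d\in\bbn$ is uniquely ergodic.
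\end{thm}

It follows that $X_\infty$, being the inverse limit of the systems $X_d$, is uniquely ergodic too. A minimal system of order $d$, with its cubes, is a nilspace \cite[Theorem~7.14]{GGY18}. The weak structure theorem for nilspaces \cite{GMV1,GMV3} gives the following, which is needed only in Section 5.

\begin{thm}\label{thm:weak-structure}
Let $(Y,G)$ be a minimal system of order $d\in\bbn$.
\begin{enumerate}
\item A point of $\Q^{[d+1]}(Y)$ is determined by any $2^{d+1}-1$ of its coordinates.
\item There is a compact abelian group $K$, acting continuously on $Y$ and commuting with $G$, such that $Y/K$ has order $d-1$ and the following holds. For $k\in K$ and $\beta\subset[n]$ with $|\beta|=d$, applying $k$ to all coordinates $\alpha\supset\beta$ preserves $\Q^{[n]}(Y)$.
\end{enumerate}
\end{thm}

\subsection{Host--Kra seminorms}
Let $\mu$ be an ergodic measure of $(X,G)$. For a real $f\in L^\infty(\mu)$ the \emph{Host--Kra seminorm} is given by
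\begin{equation}\label{eq:seminorm}
\|f\|_{U^n}^{2^n}=\lim_{L_1\to\infty}\cdots\lim_{L_n\to\infty}\ \mathop{\E}_{u_i^0,u_i^1\in\Phi_{L_i}}\int\prod_{\epsilon\in\{0,1\}^n}f(u_1^{\epsilon_1}\cdots u_n^{\epsilon_n}x)\,d\mu(x),
\end{equation}
where $\E$ denotes an average and the superscripts are indices. By a \emph{$d$-model} of $\mu$ we mean a minimal system $(Z,G)$ of order $d$, with invariant measure $m$, together with a measurable factor map $\theta\colon(X,\mu)\to(Z,m)$ such that $\E(f|Z)=0$ implies $\|f\|_{U^{d+1}}=0$.

\begin{thm}[\cite{HK05,CS23}]\label{thm:HK}
Every ergodic measure has a $d$-model for each $d\in\bbn$.
\end{thm}

For $G=\bbz$ this is the Host--Kra structure theorem. In general, Candela and Szegedy realize the Host--Kra factor as an ergodic action by translations on a compact $d$-step nilspace. Such an action has order $d$, and we restrict it to the support of the measure.

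\subsection{Boxes}
We also need boxes with unequal sides. For $T=[N_1]\times\dots\times[N_n]$ put $H_T=G^{N_1}\times\dots\times G^{N_n}$, and define $a_t$ for $a\in H_T$ and $t\in T$ as in the introduction. The group $H_T$ acts on $X^T$ by $(a\omega)_t=a_t\omega_t$, and this action contains the diagonal action of $G$. We write $\E^L_a$ for the average over those $a\in H_T$ whose entries all lie in $\Phi_L$. A set $S\subset H_T$ has \emph{density zero} if $\uM\,1_S=0$.

\begin{rem}\label{rem:fip}
Suppose that $U_1\cap U_2=\emptyset$ and that $I_{(U_1,U_2)}(a)=2^d$ for a $d$-box $a$ of side $2$. Put $p_i=a_{i,2}a_{i,1}^{-1}$. Then the products $p_\alpha$, $\alpha\subset[d]$, are distinct and form an independence set for $(U_1,U_2)$. When $G=\bbz$ we can make each $p_i$ positive by exchanging $a_{i,1}$ and $a_{i,2}$. Hence a nontrivial $\infty$-independent pair is an $\mathrm{Ind}_{fip}$-pair.
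\end{rem}

\section{Box measures and a lifting theorem}

In this section we first prove a replacement lemma for boxes in a system of order $d$. We then use it to lift configurations from a $d$-model, and finally from $X_d$. We fix $d,N\in\bbn$ and put
\[
T=[N]^d,\qquad T'=T\times[2].
\]
A configuration indexed by $T'$ is written as a pair $(\omega,\omega')$ of configurations indexed by $T$.

\subsection{Replacing one vertex at a time}
Let $(Z,G)$ be a minimal system of order $d$ with invariant measure $m$. Define
\[
\Omega_T(Z)=\overline{\{(a_tz)_{t\in T}\colon a\in H_T,\ z\in Z\}}.
\]
This is the $H_T$-orbit closure of any constant configuration, so it is a minimal $H_T$-system of order $d$. Let $\lambda$ be its unique invariant measure. Then
\begin{equation}\label{eq:equidistribution}
\E^L_a\,\delta_{(a_tz)_{t\in T}}\longrightarrow\lambda\qquad\text{for every }z\in Z.
\end{equation}
Define $\Omega_{T'}(Z)$ and its unique $H_{T'}$-invariant measure $\lambda'$ in the same way. Both marginals of $\lambda'$ on $Z^T$ equal $\lambda$.

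\begin{lem}\label{lem:two-layers}\leavevmode
\begin{enumerate}
\item If a real $w\in L^\infty(\lambda)$ is invariant under the diagonal action of $G$, then $w(\omega)=w(\omega')$ for $\lambda'$-almost every $(\omega,\omega')$.
\item Let $s\in T$. There is a weakly continuous family $(\lambda'_z)_{z\in Z}$ of probability measures with $\lambda'=\int\lambda'_z\,dm(z)$ such that, for \emph{every} $z\in Z$, the following hold under $\lambda'_z$: almost surely $\omega_s=z$, the law of $\omega_t$ is $m$ for each $t\ne s$, and the law of $\omega'$ is $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\nu_L$ be the law of $(\omega,g\omega)$, where $\omega$ has law $\lambda$ and $g$ is chosen independently and uniformly from $\Phi_L$. Every weak limit of $(\nu_L)$ is an $H_{T'}$-invariant measure on $\Omega_{T'}(Z)$, so $\nu_L\to\lambda'$. By Lemma~\ref{lem:weak} we get $\int w\otimes w\,d\lambda'=\int w^2\,d\lambda$. Hence $\int(w(\omega)-w(\omega'))^2\,d\lambda'=0$.

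(2) Put $s_{d+1}=1$, and let $H^0$ consist of those $a\in H_{T'}$ for which $a_{i,s_i}$ is the identity for every $i\le d+1$. Then $H^0=G^n$, where the $n$ coordinates are indexed by the pairs $(i,j)$ with $j\ne s_i$. Together with the diagonal action, $H^0$ generates the action of $H_{T'}$.

Associate with $t\in T'$ the set $\alpha(t)=\{(i,t_i)\colon t_i\neq s_i\}$. The projection $c\mapsto(c_{\alpha(t)})_{t\in T'}$ maps $\Q^{[n]}(Z)$ onto $\Omega_{T'}(Z)$, and carries the face action to the action of $H^0$. By Theorem~\ref{thm:RP}(2), the set
\[
\Omega_z=\{(\omega,\omega')\in\Omega_{T'}(Z)\colon\omega_s=z\}
\]
is $H^0$-minimal. It has order $d$, so it carries a unique $H^0$-invariant measure $\lambda'_z$.

If $z_j\to z$, every weak limit of $(\lambda'_{z_j})$ is $H^0$-invariant and carried by $\Omega_z$. This proves continuity. By uniqueness the diagonal action of $g$ sends $\lambda'_z$ to $\lambda'_{gz}$. So $\int\lambda'_z\,dm$ is $H_{T'}$-invariant and equals $\lambda'$. Finally, $H^0$ acts on $\omega_t$ through all of $G$ when $t\ne s$, and it acts on $\omega'$ through all the transformations of $H_T$. Unique ergodicity identifies the laws of $\omega_t$ and $\omega'$.
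\end{proof}

In the next lemma the function $h_t$ is allowed to vanish identically on $D_t$.

\begin{lem}\label{lem:replacement}
Let $w\in L^\infty(\lambda)$ be nonnegative and invariant under the diagonal action. For $t\in T$ let $h_t\geq0$ be a bounded Borel function on $Z$, and let $D_t$ be a Borel subset of the support of the measure $h_t\,dm$. If $\int w\cdot\bigotimes_t1_{D_t}\,d\lambda>0$, then $\int w\cdot\bigotimes_th_t\,d\lambda>0$.
\end{lem}
\begin{proof}
Suppose that $\int w\cdot\bigotimes_t\varphi_t\,d\lambda>0$, where the $\varphi_t$ are nonnegative bounded Borel functions and $\varphi_s=1_{D_s}$. It suffices to show that the integral stays positive when $\varphi_s$ is replaced by $h_s$. Put
\[
F(z)=\int w(\omega')\prod_{t\neq s}\varphi_t(\omega_t)\,d\lambda'_z(\omega,\omega').
\]
By Lemma~\ref{lem:two-layers}(2) and Lemma~\ref{lem:weak}, $F$ is continuous on $Z$. By both parts of Lemma~\ref{lem:two-layers}, every bounded Borel function $\psi$ on $Z$ satisfies
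\[
\int w(\omega)\,\psi(\omega_s)\prod_{t\ne s}\varphi_t(\omega_t)\,d\lambda(\omega)=\int\psi F\,dm.
\]
Taking $\psi=1_{D_s}$, we see that the open set $\{F>0\}$ meets $D_s$. Hence it meets the support of $h_s\,dm$, and $\int h_sF\,dm>0$.
\end{proof}

\subsection{\texorpdfstring{Lifting from a $d$-model}{Lifting from a d-model}}\label{subsec:model}
Let $(X,G)$ be any system, $\mu$ an ergodic measure and $(Z,\theta)$ a $d$-model of $\mu$. The following estimate is a standard use of the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:control}
For real $f_t\in L^\infty(\mu)$, $t\in T$, and any $S\subset H_T$,
\[
\lim_{L\to\infty}\E^L_a\,1_S(a)\Bigl(\int\prod_tf_t(a_tx)\,d\mu(x)-\int\prod_t\E(f_t|Z)(a_tz)\,dm(z)\Bigr)=0.
\]
\end{lem}
\begin{proof}
By multilinearity it is enough to show that
\[
A_L:=\E^L_a\,1_S(a)\int\prod_tf_t(a_tx)\,d\mu(x)\longrightarrow0
\]
when $|f_t|\le1$ for all $t$ and $\|f_s\|_{U^{d+1}}=0$ for some $s$.

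Fix $L_1,\dots,L_{d+1}$. Replace $a_{i,s_i}$ by $a_{i,s_i}u_i$ for $i\le d$, replace $x$ by $u_{d+1}x$, and average over $u_i\in\Phi_{L_i}$. This changes $A_L$ by $o(1)$. For fixed $a$ and $x$, the integrand is now $f_s(u_1\cdots u_{d+1}a_sx)$ times a product of functions bounded by $1$, each of which omits one of the variables $u_i$. Indeed, the factor coming from $1_S$ omits $u_{d+1}$, and the factor coming from $f_t$ omits $u_i$ whenever $t_i\ne s_i$.

Apply the Cauchy--Schwarz inequality once in each $u_i$, and then use Jensen's inequality and the invariance of $\mu$. This bounds $\limsup_L|A_L|^{2^{d+1}}$ by the average in \eqref{eq:seminorm} with $f=f_s$ and $n=d+1$. The iterated limit of that average is $0$.
\end{proof}

Let $M\subset X\times Z$ be the support of the image of $\mu$ under $x\mapsto(x,\theta x)$. For an open set $U\subset X$ define the $\sigma$-compact set
\[
U^*=\{z\in Z\colon(x,z)\in M\text{ for some }x\in U\}.
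\]

\begin{prop}\label{prop:lifting}
Let $U_t\subset X$, $t\in T$, be open and let $\eta>0$. Then
\[
S=\Bigl\{a\in H_T\colon m\Bigl(\bigcap_ta_t^{-1}U_t^*\Bigr)>\eta\ \text{ and }\ \bigcap_ta_t^{-1}U_t=\emptyset\Bigr\}
\]
has density zero.
\end{prop}
\begin{proof}
Put $h_t=\E(1_{U_t}|Z)$. If an open set $V\subset Z$ meets $U_t^*$, then $U_t\times V$ meets $M$, and so $\int_Vh_t\,dm=\mu(U_t\cap\theta^{-1}V)>0$. Thus $U_t^*$ lies in the support of $h_t\,dm$.

Suppose that $S$ does not have density zero. Pass to a subsequence along which $\E^L_a1_S(a)\to c>0$ and the measures
\[
\nu_L=\E^L_a\,1_S(a)\int\delta_{(a_tz)_{t\in T}}\,dm(z)
\]
converge weakly to a measure $\nu$. Each $\nu_L$ is invariant under the diagonal action and has marginals at most $m$. By \eqref{eq:equidistribution} we have $\nu\le\lambda$. Hence $d\nu=w\,d\lambda$, where $0\le w\le1$ and $w$ is invariant under the diagonal action. By Lemma~\ref{lem:weak} and the definition of $S$,
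\[
\int w\cdot\bigotimes_t1_{U_t^*}\,d\lambda\ge c\eta>0.
\]
On the other hand, by Lemmas~\ref{lem:weak} and~\ref{lem:control},
\[
\int w\cdot\bigotimes_th_t\,d\lambda=\lim_L\E^L_a\,1_S(a)\,\mu\Bigl(\bigcap_ta_t^{-1}U_t\Bigr)=0.
\]
This contradicts Lemma~\ref{lem:replacement}.
\end{proof}

\subsection{\texorpdfstring{Lifting from the maximal factor of order $d$}{Lifting from the maximal factor of order d}}
A $d$-model can be much larger than $X_d$. The following disjointness argument shows that in a minimal system the sets $U^*$ nevertheless come from $X_d$.

\begin{lem}\label{lem:saturated}
Let $(X,G)$ be minimal and let $\mu$ be an ergodic measure. Then $\mu$ has a $d$-model $(Z,\theta)$ with a continuous factor map $\rho\colon Z\to X_d$ such that $U^*=\rho^{-1}(\pi_d(U))$ for every open $U\subset X$.
\end{lem}
\begin{proof}
Take a $d$-model $(Z_0,\theta_0)$, put $\theta=(\theta_0,\pi_d)$, and let $Z\subset Z_0\times X_d$ be the support of $\theta_*\mu$. Then $Z$ is minimal of order $d$, and $(Z,\theta)$ is a $d$-model. Let $\rho$ be the second projection. The closed invariant set $M$ is contained in
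\[
R=\{(x,z)\in X\times Z\colon\pi_d(x)=\rho(z)\}.
\]
It suffices to prove that $R$ is minimal, since then $M=R$.

Let $J\subset R$ be a minimal set and put $J_x=\{z\colon(x,z)\in J\}$. The extension $J\to X$ is distal, hence open. So $x\mapsto J_x$ is a factor map from $X$ onto a subsystem $W$ of the space of nonempty closed subsets of $Z$.

For an ultrafilter $q$ on $G$ write $qx$ for the limit of $gx$ along $q$. Since $X\times Z$ is a union of minimal sets, $(x,z)\in J$ if and only if $(qx,qz)\in J$. Since $Z$ is distal, $q$ acts bijectively on $Z$. Therefore
\[
J_{qx}=\{qz\colon z\in J_x\}.
\]
For fixed $x$, the continuous surjection $q\mapsto J_{qx}$ onto $W$ thus depends only on the action of $q$ on $Z$. So $W$ is a factor of the enveloping group of $Z$, which is an orbit closure in $Z^Z$. A continuous map from a compact subset of $Z^Z$ to a metric space depends on countably many coordinates. Hence $W$ is a factor of an orbit closure in $Z^{\bbn}$, which is minimal of order $d$.

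By Theorem~\ref{thm:RP}(1), $W$ has order $d$ and $J_x$ depends only on $\pi_d(x)$. Now let $(x,z)\in R$. As $Z$ is minimal, there is $x'$ with $(x',z)\in J$. Then $\pi_d(x')=\rho(z)=\pi_d(x)$, and so $z\in J_{x'}=J_x$. This proves that $J=R$.
\end{proof}

The map $\rho$ sends $m$ to $m_d$. Proposition~\ref{prop:lifting} and Lemma~\ref{lem:saturated} therefore give the lifting theorem.

\begin{thm}\label{thm:lifting}
Let $(X,G)$ be minimal, let $U_t\subset X$, $t\in[N]^d$, be open and let $\eta>0$. For all $d$-boxes $a$ of side $N$ outside a set of density zero,
\[
m_d\Bigl(\bigcap_ta_t^{-1}\pi_d(U_t)\Bigr)>\eta\quad\Longrightarrow\quad\bigcap_ta_t^{-1}U_t\ne\emptyset.
\]
\end{thm}

\section{Independent tuples and unique ergodicity}

In this section we prove Theorem~\ref{thm:main1}. We then remove the assumption of minimality and give an application to subsets of $G$.

\subsection{Minimal systems}

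\begin{prop}\label{prop:independent}
Let $d\in\bbn$ and let $\bU=(U_1,\dots,U_r)$ be a tuple of open sets in a system $(X,G)$. Each of the following conditions implies that $\bU$ is $d$-independent:
\begin{enumerate}
\item $m(\bigcap_iU_i^*)>0$ in some $d$-model of some ergodic measure;
\item $(X,G)$ is minimal and $m_d(\bigcap_i\pi_d(U_i))>0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:saturated}, (2) implies (1). Assume (1), put $D=\bigcap_iU_i^*$ and fix $N$. Applying Jensen's inequality in each of the $d$ directions of the box, and then in $z$, we obtain
\[
\E^L_a\,m\Bigl(\bigcap_{t\in[N]^d}a_t^{-1}D\Bigr)\ge\int\Bigl(\mathop{\E}_{u\in\Phi_L^d}1_D(u_1\cdots u_dz)\Bigr)^{N^d}dm(z)\ge m(D)^{N^d}.
\]
Put $\eta=\frac12m(D)^{N^d}$. The boxes $a$ with $m(\bigcap_ta_t^{-1}D)>\eta$ then have lower density at least $\eta$. Apply Proposition~\ref{prop:lifting} to the sets $U_{\sigma(t)}$ for each of the finitely many maps $\sigma\colon[N]^d\to[r]$. Outside a set of density zero, all these boxes satisfy $I_\bU(a)=N^d$.
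\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We prove (2) first. Let $d$ be finite and fix a countable base of $X$. Remove from $X_d$ the sets $\bigcap_i\pi_d(U_i)$, where $(U_i)$ runs over the finite tuples of basic sets which are not $d$-independent. By Proposition~\ref{prop:independent} the remaining set $Y_d$ has full measure. For $y\in Y_d$, every finite tuple of points in $\pi_d^{-1}(y)$ is $d$-independent.

Let $Y_\infty$ be the set of points of $X_\infty$ whose image in $X_d$ lies in $Y_d$ for every finite $d$. It has full measure, and every finite tuple in a fibre over $Y_\infty$ is $\infty$-independent.

Under the assumption of (2), almost every fibre of $\pi_d$ therefore has at most $r$ points, whether $d$ is finite or not. Suppose that $\mu_0,\dots,\mu_r$ are distinct ergodic measures. They are carried by pairwise disjoint Borel sets $B_0,\dots,B_r$, and they all project to $m_d$. Disintegrating over $X_d$, we see that almost every fibre meets each $B_i$. This is a contradiction.

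By Remark~\ref{rem:fip}, (1) follows from (2) with $d=\infty$ and $r=1$.
\end{proof}

With \cite[Theorem~5.7]{LY23} we obtain a measure-theoretic counterpart of the dichotomy in \cite[Section~5]{LY23}.

\begin{cor}
A minimal system either has a nontrivial $\mathrm{Ind}_{fip}$-pair, or is uniquely ergodic with almost every point pairwise FIP$^*$-equicontinuous.
\end{cor}

\subsection{Systems which are not assumed minimal}

\begin{thm}\label{thm:nonminimal}
Let $(X,G)$ be a system without nontrivial $\infty$-independent pairs. Then the support of every ergodic measure $\mu$ is minimal and uniquely ergodic, and is a regular extension of its maximal factor of order $\infty$.
\end{thm}
\begin{proof}
Choose a $d$-model $(Z_d,\theta_d)$ of $\mu$ for each $d\in\bbn$. Put $\theta=(\theta_d)_{d\in\bbn}$ and let $Z\subset\prod_dZ_d$ be the support of $\theta_*\mu$. The projection of $Z$ to the first $d$ coordinates is minimal of order $d$. Hence $Z$ is uniquely ergodic.

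Let $M\subset X\times Z$ be the support of the image of $\mu$ under $x\mapsto(x,\theta x)$. Suppose that $(x_1,z),(x_2,z)\in M$ with $x_1\ne x_2$. Fixing a countable base of $X$, we find $d$ and basic neighbourhoods $U_1,U_2$ of $x_1,x_2$ such that $(U_1,U_2)$ is not $d$-independent. The $d$-th coordinate of $z$ lies in $U_1^*\cap U_2^*\subset Z_d$, which is a null set by Proposition~\ref{prop:independent}. There are countably many triples $(d,U_1,U_2)$, so almost every fibre of $M\to Z$ is a singleton.

It follows that $M$ is uniquely ergodic. Its measure has full support, so $M$ is minimal, and so is its factor $\supp\mu$. Now apply Theorem~\ref{thm:main1}(2) to $\supp\mu$.
\end{proof}

A set $A\subset G$ \emph{shatters} a $d$-box $a$ of side $N$ if every subset of $[N]^d$ has the form $\{t\colon a_tg\in A\}$ for some $g\in G$. It has \emph{finite $\mathrm{VC}_d$-dimension} if for some $N$ it shatters no such box, compare \cite{CPT19}.

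\begin{cor}
Let $A\subset G$ have finite $\mathrm{VC}_d$-dimension.
\begin{enumerate}
\item If $A$ has positive upper Banach density, then $A$ is piecewise syndetic.
\item If $1_A$ is a minimal point of the shift on $\{0,1\}^G$, then there are a minimal system $(Y,G)$ of order $d$, a point $y\in Y$, an open set $V$ and a closed set $F\supset V$ such that $F\setminus V$ is null and
\[
\{g\colon gy\in V\}\subset A\subset\{g\colon gy\in F\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Let $X$ be the orbit closure of $1_A$, and let $C_0,C_1\subset X$ be the two cylinders at the identity. By assumption $(C_0,C_1)$ is not $d$-independent. Any two distinct points of $X$ have a common translate which puts them in different cylinders. So $X$ has no nontrivial $d$-independent pair.

In case (1), some ergodic measure gives positive mass to $C_1$. By Theorem~\ref{thm:nonminimal}, $X$ contains a minimal point $1_B$ with $B\neq\emptyset$. The set $B$ is syndetic, and $A$ contains a translate of each finite subset of $B$. Hence $A$ is piecewise syndetic.

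In case (2), apply Theorem~\ref{thm:main1}(2) and take $Y=X_d$, $y=\pi_d(1_A)$, $F=\pi_d(C_1)$ and $V=Y\setminus\pi_d(C_0)$.
\end{proof}

\section{Independence density and entropy along boxes}

The lower bounds in Theorem~\ref{thm:main2} come from the lifting theorem. For the upper bounds we show that a system of order $d$ has few configurations on a given $d$-box, and that on a typical box all of them are equidistributed.

\subsection{\texorpdfstring{Configurations in a system of order $d$}{Configurations in a system of order d}}
Let $(Y,G)$ be a minimal system of order $d$ with invariant measure $m$. We keep the notation $T=[N]^d$, $T'=T\times[2]$ and $\lambda$ of Section 3, and give $Y^T$ the maximum metric. For $\omega\in\Omega_T(Y)$ put
\[
\Gamma(\omega)=\{\omega'\colon(\omega,\omega')\in\Omega_{T'}(Y)\}.
\]
By minimality,
\begin{equation}\label{eq:Gamma}
(a_ty)_{t\in T}\in\Gamma\bigl((a_ty_0)_{t\in T}\bigr)\qquad\text{for all }a\in H_T\text{ and }y,y_0\in Y.
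\end{equation}

\begin{lem}\label{lem:cover}
For every $\eps>0$ there is $C$ such that, for all $N$ and all $\omega\in\Omega_T(Y)$, the set $\Gamma(\omega)$ is a union of at most $C^{N^{d-1}}$ sets of diameter at most $\eps$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:weak-structure}(1) and compactness there is $\delta\in(0,\eps)$ with the following property: two points of $\Q^{[d+1]}(Y)$ which are $\delta$-close in all coordinates but one are $\eps$-close in that one. Fix a finite partition of $Y$ into sets of diameter less than $\delta$.

Classify $\omega'\in\Gamma(\omega)$ by the atoms containing $\omega'_t$, where $t$ runs over the indices with some $t_i=1$. There are at most $dN^{d-1}$ such indices. For any other $t$, the coordinates of $(\omega,\omega')$ indexed by $\prod_i\{1,t_i\}\times[2]$ form a point of $\Q^{[d+1]}(Y)$. Within one class, all these coordinates except $\omega'_t$ vary by less than $\delta$. So each class has diameter at most $\eps$.
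\end{proof}

\begin{lem}\label{lem:uniform}
For a real $\varphi\in C(Y)$ and a $d$-box $a$ of side $N$ put
\[
e_\varphi(a)=\sup_{y\in Y}\Bigl|N^{-d}\sum_{t\in T}\varphi(a_ty)-\int\varphi\,dm\Bigr|.
\]
Then $\uM_Ne_\varphi\to0$ as $N\to\infty$.
\end{lem}
\begin{proof}
We use induction on $d$. Let $K$ be as in Theorem~\ref{thm:weak-structure}, and write $\varphi=\bar\varphi+\psi$ with $\bar\varphi(y)=\int_K\varphi(ky)\,dk$. If $d=1$, then $\bar\varphi$ is constant. If $d>1$, then $\bar\varphi$ is a function on $Y/K$, and its sum over $T$ splits according to $t_d$ into sums over one $(d-1)$-box at the points $a_{d,t_d}y$. So the claim for $\bar\varphi$ follows from the induction hypothesis.

It remains to treat $\psi$. By unique ergodicity $K$ preserves $m$, so $\int\psi\,dm=0$. The function
\[
\Delta(\omega)=\max_{\omega'\in\Gamma(\omega)}\Bigl|N^{-d}\sum_t\psi(\omega'_t)\Bigr|
\]
is upper semicontinuous on $\Omega_T(Y)$. By \eqref{eq:Gamma} and \eqref{eq:equidistribution} we get $\uM_Ne_\psi\le\int\Delta\,d\lambda$.

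The space $\Omega_{T'}(Y)$ is the image of $\Q^{[dN+2]}(Y)$ under the projection in which $t\in T'$ corresponds to the set $\{(i,t_i)\colon i\le d+1\}$. Apply Theorem~\ref{thm:weak-structure}(2) with $\beta=\{(i,s_i)\colon i\le d\}$, where $s\in T$. It shows that $\Omega_{T'}(Y)$ is preserved when one element of $K$ is applied to both $\omega_s$ and $\omega'_s$. Hence $K^T$ acts coordinatewise on $\Omega_T(Y)$, and $\Gamma(k\omega)=k\Gamma(\omega)$ for $k\in K^T$. This action commutes with $H_T$, so it preserves $\lambda$. Therefore
\[
\int\Delta\,d\lambda=\iint\Delta(k\omega)\,dk\,d\lambda(\omega).
\]

Let $\gamma>0$. Choose $\eps>0$ such that $|\psi(ky)-\psi(ky')|\le\gamma$ whenever $k\in K$ and $y,y'$ are at distance at most $\eps$. Fix $\omega$, and pick one point $\omega'$ from each set given by Lemma~\ref{lem:cover}. For Haar-random $k\in K^T$ the variables $\psi(k_t\omega'_t)$, $t\in T$, are independent, bounded and centred. Hoeffding's inequality gives a constant $c>0$, depending only on $\gamma$ and $\psi$, such that
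\[
\mathbb{P}_k\bigl(\Delta(k\omega)>2\gamma\bigr)\le2C^{N^{d-1}}e^{-cN^d}.
\]
This tends to $0$ uniformly in $\omega$. As $\gamma$ is arbitrary, $\int\Delta\,d\lambda\to0$.
\end{proof}

\subsection{Proof of the formulas}
We now take $Y=X_d$ and write $\pi=\pi_d$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}~(1)]
For the lower bound put $D=\bigcap_i\pi(U_i)$ and $T(a,y)=\{t\in T\colon a_ty\in D\}$. Fix $N$ and $\eta>0$. For each $T_0\subset T$ and $\sigma\colon T_0\to[r]$, apply Theorem~\ref{thm:lifting} with the sets $U_{\sigma(t)}$ for $t\in T_0$ and $X$ for $t\notin T_0$. For $a$ outside a set of density zero, we conclude that $I_\bU(a)\ge|T_0|$ whenever $m_d\{y\colon T(a,y)=T_0\}>\eta$. For such $a$,
\[
I_\bU(a)\ge\int|T(a,y)|\,dm_d(y)-\eta\,2^{N^d}N^d=\bigl(m_d(D)-\eta\,2^{N^d}\bigr)N^d.
\]
Letting $\eta\to0$ gives $\lM_NI_\bU\ge m_d(D)N^d$ for every $N$.

For the upper bound put $F=\bigcap_i\pi(\overline{U_i})$ and let $\gamma>0$. Choose an open set $V\supset F$ and a continuous $\varphi\ge1_V$ with $\int\varphi\,dm_d\le m_d(F)+\gamma$. By compactness there is $\eps>0$ such that any set of diameter at most $\eps$ which meets $Y\setminus V$ misses some $\pi(\overline{U_i})$. Let $C$ be given by Lemma~\ref{lem:cover}.

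Let $T_0$ realize $I_\bU(a)$. For each $\sigma\colon T_0\to[r]$ choose $x_\sigma\in\bigcap_{t\in T_0}a_t^{-1}U_{\sigma(t)}$. By \eqref{eq:Gamma} and Lemma~\ref{lem:cover} there is a family $\Sigma$ of at least $r^{|T_0|}C^{-N^{d-1}}$ maps $\sigma$ whose configurations $(a_t\pi(x_\sigma))_{t\in T}$ are within $\eps$ of each other. Let $y=\pi(x_\sigma)$ for one $\sigma\in\Sigma$, and let $b$ be the number of $t\in T_0$ with $a_ty\notin V$. At each of these $b$ indices the maps in $\Sigma$ take at most $r-1$ values. Hence
\[
r^{|T_0|}C^{-N^{d-1}}\le|\Sigma|\le(r-1)^br^{|T_0|-b},
\]
and so $b=O(N^{d-1})$, uniformly in $a$. It follows that
\[
I_\bU(a)\le b+\sum_t\varphi(a_ty)\le O(N^{d-1})+\bigl(m_d(F)+\gamma+e_\varphi(a)\bigr)N^d.
\]
Lemma~\ref{lem:uniform} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}~(2)]
Put $\cP(y)=\{P\in\cP\colon y\in\pi(P)\}$, so that $n_\cP(y)=|\cP(y)|$. For a box $a$, call $(\cP(a_ty))_{t\in T}$ the \emph{type} of $y$. For fixed $N$ there are finitely many possible types.

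Let $\eta>0$. By Theorem~\ref{thm:lifting}, the following holds for $a$ outside a set of density zero: if a type $(\cP_t)_{t\in T}$ occurs on a set of measure greater than $\eta$, then $\bigcap_ta_t^{-1}P_t\ne\emptyset$ for all choices of $P_t\in\cP_t$. For such a type $\log p_\cP(a)\ge\sum_t\log|\cP_t|$. Integrating over $y$ and letting $\eta\to0$ as above, we get
\[
\lM_N\log p_\cP\ge N^d\int\log n_\cP\,dm_d.
\]

For the upper bound let $\gamma>0$. The sets $\pi(P)$ are closed, so $\log n_\cP$ is upper semicontinuous. Choose a continuous $\varphi\ge\log n_\cP$ with $\int\varphi\,dm_d\le\int\log n_\cP\,dm_d+\gamma$. Each $y_0\in Y$ has an open neighbourhood on which $\varphi>\varphi(y_0)-\gamma$ and which meets $\pi(P)$ only for $P\in\cP(y_0)$. Choose $\eps>0$ such that every set $B$ of diameter at most $\eps$ lies in one of these neighbourhoods. For any $y\in B$, at most $e^{\varphi(y)+\gamma}$ atoms $P$ then satisfy $\pi(P)\cap B\neq\emptyset$. By \eqref{eq:Gamma} and Lemma~\ref{lem:cover},
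\[
\log p_\cP(a)\le N^{d-1}\log C+\sup_{y\in Y}\sum_t\bigl(\varphi(a_ty)+\gamma\bigr).
\]
By Lemma~\ref{lem:uniform}, $\limsup_NN^{-d}\,\uM_N\log p_\cP\le\int\log n_\cP\,dm_d+2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}~(3)]
If $\pi$ is regular and $\overline{U_1}\cap\overline{U_2}=\emptyset$, then $\pi(\overline{U_1})\cap\pi(\overline{U_2})$ is null, and the upper bound in (1) applies. Conversely, the set of points of $X_d$ with a nontrivial fibre is a countable union of sets $\pi(U_1)\cap\pi(U_2)$, where $U_1,U_2$ are open with disjoint closures. If $\pi$ is not regular, one of these sets has positive measure, and the lower bound in (1) applies.
\end{proof}

\end{document}
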